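\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincoro}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\epsilon}
\newcommand{\tP}{\widetilde{\P}}
\newcommand{\tu}{\tilde u}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{On the Shape of Multi-Particle Diffusion Limited Aggregation at High Density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
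We show that in every dimension $d\geq2$, Multi-Particle Diffusion Limited Aggregation at a large density $K$ has a deterministic convex asymptotic shape, up to a relative error which is exponentially small in $K$. This partially answers a question of Sly. The main step is to prove that the growth becomes stochastically monotone once the memory of the particle cloud is truncated.
\end{abstract}

\section{Introduction}

Diffusion Limited Aggregation (DLA), the model of dendritic growth of Witten and Sander~\cite{WS}, builds a cluster out of random walkers released one at a time. In multi-particle DLA~\cite{RM,Voss} all the walkers move at once, so the cluster grows into a cloud which it is itself depleting. One would like to know how fast it grows and what it looks like.

The model is defined as follows. Each site of $\Z^d\setminus\{0\}$ starts with an independent Poisson number of particles of mean $K$, and the particles perform independent rate 1 simple random walks. The aggregate $\cD_t$ starts from $\cD_0=\{0\}$. If a particle at a site $v$ outside the aggregate tries to jump into it, then $v$ joins the aggregate and all the particles at $v$ are frozen for good.

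In one dimension the aggregate has size $t^{1/2}$ when $K<1$ by Kesten and Sidoravicius~\cite{KS}, has a positive limiting speed when $K>1$ by Sly~\cite{Sly}, and has size $t^{2/3}$ when $K=1$ by Elboim, Nam and Sly~\cite{ENS}. Much less is known for $d\geq 2$. Sly showed that the diameter grows linearly when $K>1$. For a version with exclusion at high density, Sidoravicius and Stauffer~\cite{SS} showed that with positive probability the aggregate encloses a linearly growing ball. Neither result identifies the speed or the shape, and Sly asked for a shape theorem. The obstacle is the lack of monotonicity: a larger aggregate has more sites to grow from but has also absorbed more particles, so the usual subadditive arguments do not apply. Our main result determines the shape at high density up to an exponentially small error.

\begin{maintheorem}\label{t:main}
For each $d\geq2$ there are $c>0$ and $K_0$ such that for every $K\geq K_0$ there is a deterministic compact convex set $B_K\subset\R^d$, with non-empty interior, for which the following hold almost surely for all large $t$.
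\begin{enumerate}
\item The aggregate satisfies $\cD_t\subset(t+t^{3/4})B_K$.
\item Every point of $(1-e^{-cK})\,tB_K$ is within distance $t^{4/5}$ of $\cD_t$.
\end{enumerate}
Moreover $B_K\subset(1-c/K)R_K$, where $R_K$ is the limit shape of Richardson's model with rate $K/2d$ per edge.
\end{maintheorem}

In particular the speed is determined to the same accuracy.

\begin{maincoro}\label{c:diam}
For $K\geq K_0$, almost surely
\[
(1-e^{-cK})\operatorname{Diam}(B_K)\leq\liminf_t\frac{\operatorname{Diam}(\cD_t)}t\leq\limsup_t\frac{\operatorname{Diam}(\cD_t)}t\leq\operatorname{Diam}(B_K).
\]
\end{maincoro}

Richardson's model~\cite{Rich} is what one gets by ignoring the depletion of the cloud. The last assertion of Theorem~\ref{t:main} says that this approximation is already wrong at order $1/K$, whereas $B_K$ is right to all orders in $1/K$. The theorem does fall short of a full shape theorem, since we do not prove that $\cD_t/t$ converges. It also does not address Eldan's conjecture, recorded in~\cite{Sly}, that the growth is linear for every $K>0$.

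The set $B_K$ is the limit shape of a process in which the cloud only remembers the last quarter unit of time. The rates of this process are still not monotone in its history. In Section~\ref{s:mono} we show that its law is nevertheless monotone, because the growth started by an extra site outweighs all that could have been done by the particles it absorbs. Section~\ref{s:shape} constructs $B_K$ and proves the upper bound, and Sections~\ref{s:perm} and~\ref{s:lower} show that the true aggregate nearly keeps up with it.

The conditional Poisson description of the cloud is attributed to Kurtz in~\cite{KS}; see also~\cite{Sly,PWZ}. The use of permissive times to recover from slow periods is adapted from~\cite{Sly}. Comparing processes through their generators is classical (see e.g.~\cite{KrS}), and our use of martingale concentration at a single large scale follows Kesten's work on first passage percolation~\cite{Kesten}. For spreading in other non-monotone systems see~\cite{BCC}.

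\section{Basic results}

Throughout, $|x|$ is the $\ell^1$ norm and constants depend only on $d$ unless we say otherwise. We set $\eps=1/K$ and $A_t=\cD_{2dt/K}$. On this clock a particle crosses each edge at rate $\eps$, and $W$ denotes an independent walk with these rates.

A \emph{history} $H$ at time $t$ is a finite set $A$ together with the times $T(x)\leq t$ at which its sites were added. It determines $A_s=\{x:T(x)\leq s\}$ for all $s\leq t$, which is empty for early $s$. We do not require $A$ to be connected or the times to be distinct. Let $N(z,t)$ be the number of neighbours of $z$ in $A_t$, let $\tau=K/8d$, so that $2d\eps\tau=\frac14$, and define
\begin{align*}
u(z,t)&=\P_z[W_r\notin A_{t-r}\text{ for all }r\geq0],\\
\tu(z,t)&=\P_z[W_r\notin A_{t-r}\text{ for all }0\leq r\leq\tau],
\end{align*}
with the history held fixed. Both vanish on $A_t$, and both decrease if sites are added or their times are decreased. Considering the event that $W$ does not move, we have
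\begin{equation}\label{e:floor}
u\leq\tu,\qquad \tu(z,t)\geq e^{-1/4}\geq\tfrac34\quad\text{for }z\notin A_t.
\end{equation}
A \emph{growth process with rates $\lambda$} adds sites one at a time, adding a vacant site $z$ at a predictable rate $\lambda(z,t)\leq N(z,t)$. We omit left limits from the notation.

\begin{lemma}\label{l:rates}
In its own filtration $\cF_t$, the aggregate $A_t$ is a growth process with rates $\lambda=Nu$.
\end{lemma}
\begin{proof}
Let every particle continue its walk for ever. It is free at time $t$ exactly when its path has avoided $A_s$ for every $s\leq t$. The history up to time $t$ is unchanged if paths of this kind are added or deleted. Since the paths form a Poisson process, given $\cF_t$ the free paths form a Poisson process whose intensity is the original one restricted to the avoiding paths. By reversibility the number of free particles at $z$ has mean $Ku(z,t)$, and each jumps to each occupied neighbour at rate $1/K$.
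\end{proof}

The \emph{truncated process} is the growth process with rates $\tl=N\tu$. We write $\tP$ for its law when started from the origin at time 0. Let $C_0=15d$.

\begin{lemma}\label{l:crude}
Start from a history at time $t$ with occupied set $A$.
\begin{enumerate}
\item For any growth process, $\P[T(x)\leq t+s]\leq\sum_{b\in A}e^{C_0s-2|x-b|}$.
\item For the truncated process, if $x$ is at distance $m$ from $A$ then $\E T(x)\leq t+\frac43m$ and $\P[T(x)>t+s]\leq e^{m/2-s/4}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The drift of $\sum_{b\in A_t}e^{-2|x-b|}$ is at most $2de^2\leq C_0$ times its value, which gives the first part. For the second, the distance to $x$ decreases at rate at least $\frac34$ by~\eqref{e:floor}. So $T(x)-t$ is dominated by a sum of $m$ exponentials of rate $\frac34$, and we apply Markov's inequality to $e^{(T(x)-t)/4}$.
\end{proof}

Let $F$ be either a bounded function of $A_{t_0}$ for a fixed $t_0$, or $-T(x)$ for a fixed $x$. Let $V(t,H)$ be the expectation of $F$ for the truncated process started from $H$ at time $t$. Write $H^z$ for $H$ with $z$ added at the current time, and define the \emph{influence} of $z$ as
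\[
g(t,H,z)=V(t,H^z)-V(t,H),
\]
with $g=0$ when $z$ is occupied. The backward equation is $\partial_tV=-\sum_z\tl g$. Hence for any growth process with rates $\lambda$ and history $H_t$,
\begin{equation}\label{e:duhamel}
V(t,H_t)-\int^t\sum_z\big(\lambda(z,s)-\tl(z,s)\big)g(s,H_s,z)\,ds\quad\text{is a martingale},
\end{equation}
up to time $t_0$ or $T(x)$ respectively. We will sometimes record the initial sites of a process with altered times. Then~\eqref{e:duhamel} still holds, with $\tl$ and $g$ computed from the altered history.

\section{Proof of Monotonicity}\label{s:mono}

In this section we only need $K\geq2$.

\begin{theorem}\label{t:mono}
If $F$ is an increasing function of $A_{t_0}$ depending on finitely many sites, then $g\geq0$.
\end{theorem}
\begin{proof}
We may work on the torus $(\Z/R\Z)^d$. Indeed, by Lemma~\ref{l:crude} the process stays within distance $R/8$ of the origin up to time $t_0$ with probability tending to 1. While it does so, its rates on the torus and on $\Z^d$ differ by an amount which is superexponentially small in $R$. So $V$ converges as $R\to\infty$.

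Error terms may now depend on $R,K,t_0$ and $F$, but are uniform in $t$ and $H$. Moving $t$ or one of the times $T(w)$ by $\delta$, with the occupied set fixed, changes $\tu$ at vacant sites by $O(\delta)$, since it only matters if the walk jumps in one of at most two given intervals of length $\delta$. By coupling, $V$ and $g$ are Lipschitz in these variables.

Let $H_s$ be the truncated process started from $H$ at time $t$, let $z$ be vacant, and set
\[
S(t,H,z)=\sum_{y\sim z}g(t,H^z,y).
\]
We prove the following three statements by induction on the number of vacant sites of $H$.
\begin{enumerate}
\item[(a)] $g(t,H,z)\geq\E g(t+\delta,H_{t+\delta},z)+\frac\delta2S(t,H,z)-O(\delta^2)$.
\item[(b)] $g(t,H,z)\geq0$.
\item[(c)] If $W$ starts from $z$ at time $t$, then for $t\leq s\leq t_0$,
\[
\E\big[g(s,H_s,W_s);\ W_r\notin A_r\text{ for all }t\leq r\leq s\big]\leq g(t,H,z).
\]
\end{enumerate}
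There is nothing to prove when no site is vacant. In the inductive step we may use (b) and (c) for histories with fewer vacant sites than $H$, and in particular $S\geq0$.

For (a), let $H[r]$ denote $H$ with $z$ added at time $r$. During $[t,t+\delta]$, and before any addition, the processes started from $H$ and $H^z$ have the same rates at sites $y\neq z$ up to $O(\delta)$, except that the second has an extra $\tu(y,t)$ at each neighbour $y$ of $z$. Expanding both to first order,
\begin{equation}\label{e:step}
g(t,H,z)=\E g(t+\delta,H_{t+\delta},z)+\delta\sum_{y\sim z}\tu(y,t)g(t,H^z,y)-m+O(\delta^2),
\end{equation}
where $m=V(t+\delta,H[t+\delta])-V(t+\delta,H[t])$ is the cost of the particles absorbed by adding $z$ early. Let $\tu'$ and $\tu$ be computed with $T(z)=t+\delta$ and $T(z)=t$ respectively. By~\eqref{e:duhamel},
\[
m=\E\int_{t+\delta}^{t_0}\sum_yN(y,s)\big(\tu'(y,s)-\tu(y,s)\big)g(s,H'_s,y)\,ds+O(\delta^2),
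\]
where $H'_s$ is the truncated process started from $H[t]$ at time $t+\delta$. The error comes from using this process in place of the one started from $H[t+\delta]$: the additions in the two can be coupled to agree with probability $1-O(\delta)$, and the integrand is $O(\delta)$.

The difference $\tu'(y,s)-\tu(y,s)$ vanishes for $s>t+\delta+\tau$. Otherwise, a walk from $y$ run backwards from time $s$ contributes only if it avoids the aggregate down to time $t+\delta$ and then jumps to $z$ within time $\delta$. Reversing this walk, the difference is at most
\[
\eps\delta\sum_{w\sim z}\P\big[W_s=y,\ W_r\notin A_r\text{ for }t+\delta\leq r\leq s\ \big|\ W_{t+\delta}=w\big]+O(\delta^2).
\]
Now use $N\leq2d$, together with (b) and (c) for $H[t]$, to get
\[
m\leq2d\eps\tau\delta\,S(t,H,z)+O(\delta^2)=\tfrac\delta4S(t,H,z)+O(\delta^2).
\]
As $\tu\geq\frac34$ at vacant sites, (a) follows from~\eqref{e:step}.

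Iterating (a) up to time $t_0$ and letting $\delta\to0$ gives $g(t,H,z)\geq\E g(t_0,H_{t_0},z)$. This is non-negative because $F$ is increasing, which proves (b).

For (c), let $y\sim z$. Since $g(t,H^y,z)\geq0$, and the order in which two sites are added at time $t$ is immaterial,
\[
g(t,H,y)\leq g(t,H,z)+g(t,H^z,y).
\]
Hence, by (a), the left side of (c) at $s=t+\delta$ is at most
\begin{align*}
&(1-2d\eps\delta)\,\E g(t+\delta,H_{t+\delta},z)+\eps\delta\sum_{y\sim z}g(t,H,y)+O(\delta^2)\\
&\qquad\leq g(t,H,z)-(\tfrac12-\eps)\delta\,S(t,H,z)+O(\delta^2)\leq g(t,H,z)+O(\delta^2).
\end{align*}
Iterating and letting $\delta\to0$ gives (c) and completes the induction.
\end{proof}

\begin{corollary}\label{c:compare}
The following hold.
\begin{enumerate}
\item A growth process with $\lambda\leq\tl$ is no more likely to contain $x$ at time $t_0$ than the truncated process with the same initial history. In particular $\P[x\in A_t]\leq\tP[x\in A_t]$ for the aggregate.
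\item For $L>0$ let $p(x)=\tP[T(x)\leq L]$. Then $\tP[x\in A_{kL}]\leq p^{*k}(x)$, the $k$-fold convolution.
\item If $F$ is the indicator of $\{x\in A_{t_0}\}$, then $g(t,H,z)\leq e^{C_0(t_0-t)-2|x-z|}$.
\end{enumerate}
\end{corollary}
\begin{proof}
The first part follows from~\eqref{e:duhamel} and Theorem~\ref{t:mono}. Now colour the sites of a truncated process at some time, and give each later site the colour of a uniformly chosen occupied neighbour. Forgetting the other colours, or recording sites later, can only increase $\tu$. So each colour class is a growth process whose rates are at most the truncated rates of its own history, and the first part applies to it.

For the second part, give each site $b\in A_{jL}$ its own colour and record it at time $jL$. Then $x$ has the colour of $b$ by time $(j+1)L$ with conditional probability at most $p(x-b)$, and we sum over $b$. For the third, start from $H^z$ with $z$ blue and all other occupied sites red. Then $x$ is red by time $t_0$ with probability at most $V(t,H)$, and Lemma~\ref{l:crude} bounds the probability that it is blue.
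\end{proof}

From now on we take $F=-T(x)$, where the target $x$ will be clear from the context. The next lemma bounds the total influence, uniformly over histories and targets.

\begin{lemma}\label{l:influence}
Let $H$ be a non-empty history at distance $m\geq1$ from $x$. Then
\[
0\leq g(t,H,z)\leq5e^{m/2-|x-z|/4C_0},\qquad\sum_z\tl(z,t)g(t,H,z)\leq2.
\]
In particular $g(t,H,z)\leq3$ whenever $z$ neighbours the occupied set.
\end{lemma}
\begin{proof}
The influence for $-T(x)$ is the integral over $t_0\geq t$ of the influences for $\{x\in A_{t_0}\}$, so it is non-negative. For the upper bound use Corollary~\ref{c:compare}(3) when $t_0-t\leq|x-z|/C_0$, and Lemma~\ref{l:crude}(2) for larger $t_0$.

It is enough to bound the sum on the torus, as the tail bound of Lemma~\ref{l:crude}(2) lets us pass to the limit. There $\Phi(t,H)=\sum_z\tl g$ has a finite supremum $\Phi^*$. Let $H^-$ be $H$ with every time decreased by $\delta$. By invariance under time shifts and the backward equation,
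\begin{equation}\label{e:shift}
V(t,H^-)=V(t+\delta,H)+\delta=V(t,H)-\delta\Phi(t,H)+\delta+O(\delta^2).
\end{equation}
Run the process from $H$, and let $\tu^-$ be computed with the initial sites recorded as in $H^-$. Then $\tu^-(y,s)=\tu(y,s)$ for $s>t+\tau$. For smaller $s$, a walk contributes to the difference only if, for some $i$, its $i$-th jump occurs before time $\tau$ and within an interval of length $\delta$ determined by where it lands. The jump times are independent of the sites visited, and the $i$-th has density at most $2d\eps\,4^{1-i}/(i-1)!$ on $[0,\tau]$. So by~\eqref{e:floor}, at vacant sites
\[
\tu-\tu^-\leq2d\eps\delta e^{1/4}\leq2d\eps\delta e^{1/2}\,\tu^-.
\]
By~\eqref{e:duhamel} we get $V(t,H)-V(t,H^-)\leq2d\eps\tau e^{1/2}\delta\Phi^*\leq\frac12\delta\Phi^*$. With~\eqref{e:shift} this gives $\Phi\leq1+\frac12\Phi^*$, and so $\Phi^*\leq2$. The last claim follows since $\tl\geq\frac34$ at vacant neighbours of the occupied set.
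\end{proof}

Freedman's inequality (see~\cite{vdG} for continuous time) states that a martingale with jumps of size at most $b$ and predictable quadratic variation at most $v$ rises by $r$ with probability at most $\exp(-r^2/(2v+2br/3))$. If $\lambda\leq\tl$ then, by Lemma~\ref{l:influence}, the martingale~\eqref{e:duhamel} has jumps at most 3 and quadratic variation growing at rate $\sum_z\lambda g^2\leq6$. So the probability that it rises by $r$ within time $t$, and likewise that it falls by $r$, is at most
\begin{equation}\label{e:freedman}
\exp\big(-r^2/(12t+2r)\big).
\end{equation}

\section{The Limit Shape}\label{s:shape}

Let $a(x)$ be the mean of $T(x)$ under $\tP$. On $\{T(x)\leq t\}$ the martingale $V(s,H_s)$ rises from $-a(x)$ to at least $-t$, so
\begin{equation}\label{e:conc}
\tP[T(x)\leq t]\leq\exp\big(-r^2/(12t+2r)\big)\qquad\text{when }r=a(x)-t>0.
\end{equation}

Suppose that $\sigma$ is a stopping time for the aggregate or for the truncated process, with $x\in A_\sigma$, and that the target is $x+v\notin A_\sigma$. The \emph{restarted history} $\hat H_t$ is obtained by recording all the sites of $A_\sigma$ at time $\sigma$. Its truncated rates $\hat\lambda$ satisfy $\hat\lambda\geq\tl\geq\lambda$, with $\hat\lambda=\tl$ after time $\sigma+\tau$. Since $\hat H_\sigma$ is obtained from the single site $x$ by adding sites at time $\sigma$, and $g\geq0$,
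\begin{equation}\label{e:restart}
-V(\sigma,\hat H_\sigma)\leq\sigma+a(v).
\end{equation}

\begin{lemma}\label{l:norm}
There is a norm $\mu$ on $\R^d$ such that for all $x\in\Z^d$,
\[
\lim_n\frac{a(nx)}n=\mu(x),\qquad a(x)\geq\mu(x)-2\tau,\qquad\frac{|x|}{C_0}\leq\mu(x)\leq\frac43|x|.
\]
\end{lemma}
\begin{proof}
Restart the truncated process at $\sigma=T(x)$. By~\eqref{e:duhamel} and Lemma~\ref{l:influence}, the drift of $-V(t,\hat H_t)$ is at most 2 until time $\sigma+\tau$ and is zero afterwards. With~\eqref{e:restart} this gives $a(x+v)\leq a(x)+a(v)+2\tau$. So $a+2\tau$ is subadditive, and by Fekete's lemma the limit exists and is at most $a(x)+2\tau$. It is homogeneous, symmetric and subadditive, and Lemma~\ref{l:crude} gives the last two bounds. Hence it extends to a norm.
\end{proof}

We set $B=\{x:\mu(x)\leq1\}$ and $B_K=\frac K{2d}B$.

\begin{lemma}\label{l:upper}
Almost surely $A_t\subset(t+t^{2/3})B$ for all large integers $t$.
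\end{lemma}
\begin{proof}
By Corollary~\ref{c:compare}(1) and Lemma~\ref{l:norm}, $\P[x\in A_t]$ is bounded by~\eqref{e:freedman} with $r=\mu(x)-t-2\tau$. For large $t$ this is summable over $t$ and over $x$ with $\mu(x)>t+t^{2/3}$, so the Borel--Cantelli lemma applies.
\end{proof}

\begin{lemma}\label{l:rich}
For large $K$ we have $\mu\geq(1+c/K)\mu_R$, where $\mu_R$ is the time constant of Richardson's model with rate 1 per edge.
\end{lemma}
\begin{proof}
If a neighbour $y$ of $z$ was added at time $t-s$, then a walk from $z$ hits the aggregate if its first jump is to $y$ and occurs before time $s\wedge1$. Hence $\tu(z,t)\leq f(s):=1-\frac34\eps(s\wedge1)$. By thinning, the truncated process is slower than first passage percolation with independent weights of hazard rate $f$ on the directed edges. Such a weight is at least $\omega+\frac38\eps(\omega\wedge1)^2$, where $\omega$ is a standard exponential, and the weights $\omega$ define Richardson's model. By a Peierls argument, with probability tending to 1 as $|x|\to\infty$, every self-avoiding path from 0 to $x$ has at least $|x|/2$ edges on which $\omega$ exceeds a fixed small constant. Thus $\mu(x)\geq\mu_R(x)+c\eps|x|$, and $\mu_R(x)\leq|x|$.
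\end{proof}

Next we show that the truncated process nearly attains its limiting speed in a single step of duration $L$. Let
\[
\eta=L^{-1/5},\qquad\cS=\{v\in\Z^d:\ \tP[T(v)\leq L]\geq e^{-L^{1/4}}\}.
\]

\begin{lemma}\label{l:onescale}
If $L$ is larger than a constant depending only on $d$, then every $v\in\cS$ has $|v|\leq C_0L$ and $a(v)\leq L+L^{2/3}$. Furthermore, for every $\nu\in\R^d$,
\[
\max_{v\in\cS}\ip\nu v\geq(1-\eta)L\max_{x\in B}\ip\nu x.
\]
\end{lemma}
\begin{proof}
The first two claims follow from Lemma~\ref{l:crude}(1) and~\eqref{e:conc}. For the third, normalise $\nu$ so that its maximum over $B$ is 1. Then $\ip\nu x\leq\frac43|x|$. Let $\beta=\max_{v\in\cS}\ip\nu v\geq0$ and $\theta=L^{-3/4}/2C_0$. If $|x|\leq C_0L$ then $\theta\ip\nu x\leq L^{1/4}$, so $p(x)e^{\theta\ip\nu x}\leq e^{\theta\beta}$ whether or not $x\in\cS$. If $|x|>C_0L$ then $p(x)\leq e^{-|x|}$. Hence $\sum_xp(x)e^{\theta\ip\nu x}\leq L^{d+1}e^{\theta\beta}$, and by Corollary~\ref{c:compare}(2),
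\[
\tP[x\in A_{kL}]\leq e^{-\theta\ip\nu x}\big(L^{d+1}e^{\theta\beta}\big)^k.
\]
Given $\gamma>0$, choose $y\in\Z^d\setminus\{0\}$ with $\ip\nu y\geq(1-\gamma)\mu(y)$, and take $x=ny$ and $k=\lceil(1+\gamma)n\mu(y)/L\rceil$. By Markov's inequality the left side stays bounded away from zero as $n\to\infty$. Letting $n\to\infty$ and then $\gamma\to0$,
\[
\beta\geq L-\theta^{-1}(d+1)\log L\geq L-L^{4/5}.\qedhere
\]
\end{proof}

\section{Permissive Times}\label{s:perm}

We now return to the true aggregate, whose rates have no uniform lower bound. In this section we show that its point closest to a distant target is moving steadily at most times. Set
\[
c_0=\frac1{2C_0},\qquad c_1=\frac{c_0}{50},\qquad\kappa=\frac{c_0c_1}{16},\qquad L=\lfloor e^{c_2K}\rfloor.
\]
Here $c_2>0$ is small enough to satisfy finitely many inequalities of the form $L^C\leq e^{cK}$ which appear below, and $K$ is then taken large.

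Fix a norm $\|\cdot\|$ which is smooth away from the origin and satisfies $\mu\leq\|\cdot\|\leq(1+\eta)\mu$. For instance one can take a multiple of the $\ell^q$ norm of finitely many linear functionals, with $q$ large and even. Then $|x|/C_0\leq\|x\|\leq2|x|$. Fix a target $y\in\Z^d$ with $n=\|y\|$ large depending on $K$, and let
\[
\varphi(z)=\|z-y\|,\qquad\rho_t=\min_{b\in A_t}\varphi(b),\qquad t_*=3n\wedge\inf\{t:\rho_t\leq n^{3/4}\}.
\]
Where $\varphi\geq\frac12n^{3/4}$, the second derivatives of $\varphi$ are $O(n^{-3/4})$ with a constant depending on $K$, and $1/C_0\leq\max_i|\partial_i\varphi|\leq2$. So for $t<t_*$ we can designate a site $z_t$, adjacent to a minimiser of $\varphi$ on $A_t$, with $\varphi(z_t)\leq\rho_t-c_0$.

For $j\geq0$ let $v_j=\kappa2^{-j}$ and $Z_j=4^{j-1}\tau$. We say that time $t$ is \emph{$j$-permissive} if
\[
\rho_{t-s}-\rho_t\geq v_j(s-Z_j)\qquad\text{for all }0\leq s\leq t.
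\]

\begin{lemma}\label{l:hazard}
If $t<t_*$ is $j$-permissive and $2^j\leq n^{1/5}$, then $u(z_t,t)\geq c_12^{-j}$.
\end{lemma}
\begin{proof}
Start $W$ at $z_t$, and let $Y_s=\varphi(W_s)-\rho_t$ and $\theta=2^{-j}$. The walk avoids the aggregate if $Y_s<v_j(s-Z_j)_+$ for all $s\leq t$. Let $\mathcal L$ be its generator. For $n^{-1/4}\leq|\alpha|\leq1$, where $\varphi\geq\frac12n^{3/4}$,
\[
e^{-\alpha\varphi}\mathcal Le^{\alpha\varphi}=2\eps\sum_i\big(\cosh(\alpha\partial_i\varphi)-1\big)+O(|\alpha|n^{-3/4})\in[0,7d\eps\alpha^2].
\]
Thus $e^{-\theta Y_s/3}$ is a submartingale until $Y$ leaves $(-3/\theta,0)$. As $Y_0\leq-c_0$ and $Y$ has jumps of size at most 2, optional stopping shows that $Y$ reaches $(-\infty,-3/\theta]$ before $[0,\infty)$ with probability at least $c_0\theta/21$.

Suppose this happens at time $s_0$. Then $\exp(\theta Y_{s_0+s}-7d\eps\theta^2s)$ is a supermartingale, starting from at most $e^{-3}$, for as long as $\varphi(W)\geq\rho_t/2$. For large $K$ we have $v_j\geq7d\eps\theta$. So if $Y_{s_0+s}\geq v_j(s-Z_j)_+$, the supermartingale is at least $\exp(-7d\eps\theta^2Z_j)=e^{-7/32}$, and this has probability less than $\frac14$. The probability that $\varphi(W)$ drops below $\rho_t/2$ within time $3n$ tends to zero with $n$, as it requires a displacement of order $n^{3/4}$. Hence $u(z_t,t)\geq c_0\theta/42$.
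\end{proof}

Let $\cB_j$ be the set of times $t<t_*$ which are not $j$-permissive, and write $|\cB_j|$ for its Lebesgue measure.

\begin{lemma}\label{l:perm}
With probability at least $1-n^{-d-2}$ we have $|\cB_0|\leq\eta n$.
\end{lemma}
\begin{proof}
Call a time at which the designated site is added a \emph{success}. Each success decreases $\rho$ by at least $c_0$. Let $\Lambda(t)=\int_0^t\lambda(z_s,s)\,ds$, which is at most $6dn$ for $t\leq t_*$. By the time change theorem for point processes, $\Lambda$ maps the successes to the initial points of a rate 1 Poisson process $\Pi$.

Let $X_m$ be the number of integers $i\in[0,6dn]$ for which $(i,i+m]$ has at most $m/3$ points of $\Pi$. Each $i$ is counted with probability at most $e^{-m/4}$. Using a union bound for large $m$, and Hoeffding's inequality within each residue class mod $m$ for small $m$, with probability at least $1-n^{-d-2}$ we have
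\begin{equation}\label{e:Xm}
X_m=0\ \text{ for }m\geq\log^2n,\qquad X_m\leq7dn\,e^{-m/4}+n^{2/3}\ \text{ for }m<\log^2n.
\end{equation}
We work on this event. Call an interval of length $\ell$ \emph{sparse} if it has at most $\ell/4$ points of $\Pi$. Let $U_j$ be the union of the sparse subintervals of $[0,6dn]$ of length at least $\ell_j=c_12^j\tau/16$. Each of these contains an interval with integer endpoints, shorter by at most 2, which is counted by some $X_m$. So
\begin{equation}\label{e:Uj}
|U_j|\leq\sum_{m\geq\ell_j-2}(m+2)X_m.
\end{equation}

Let $J=\lfloor\frac15\log_2n\rfloor$ and $\gamma_j=c_12^{-j-1}$, so that $v_j/c_0=\gamma_j/8$. If $t\in\cB_j$, then $t$ is the right endpoint of an interval $I$ with $|I|\geq Z_j$ containing at most $\gamma_j|I|/8$ successes. Suppose $j<J$. Either $\cB_{j+1}$ covers at least half of $I$, or Lemma~\ref{l:hazard} gives $|\Lambda(I)|\geq\gamma_j|I|/2\geq\ell_j$, in which case $\Lambda(I)$ is sparse and lies in $U_j$. Any finite family of intervals has a subfamily with the same union which covers no point more than twice. Applying this to the two kinds of intervals,
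\begin{equation}\label{e:recursion}
|\cB_j|\leq4|\cB_{j+1}|+4\gamma_j^{-1}|U_j|.
\end{equation}

Next we check that $\cB_J$ is empty. The quantity $\max_{0\leq s\leq t}(v_Js-\rho_{t-s}+\rho_t)$ starts at 0 and has no upward jumps. If $\cB_J$ is not empty, there is a first time $t<t_*$ at which it equals $v_JZ_J$. This time is again the endpoint of an interval $I$ as above, and all the times in $I$ are $J$-permissive. So $\Lambda(I)$ is sparse and has length at least $\ell_J$, which contradicts~\eqref{e:Xm}.

Iterating~\eqref{e:recursion} and using~\eqref{e:Uj} and~\eqref{e:Xm},
\[
|\cB_0|\leq\frac8{c_1}\sum_{j<J}8^j|U_j|\leq C\sum_{m\geq\ell_0-2}m^4X_m\leq Ce^{-\ell_0/5}n+o(n).
\]
Since $\ell_0$ is a constant multiple of $K$, this is at most $\eta n$ when $c_2$ is small.
\end{proof}

\section{Proof of the Lower Bound}\label{s:lower}

Let $\zeta=e^{-\kappa\tau/16}$. We say that $z$ is \emph{fresh} at time $t$ if $\tu(z,t)-u(z,t)\leq\zeta$. Occupied sites are fresh, and a vacant fresh site has $u\geq\frac12$. We first show that while the nearby sites are fresh, the aggregate keeps pace with the truncated process.

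\begin{lemma}\label{l:step}
There is a constant $C_1$ such that the following holds. Let $\sigma$ be a stopping time, and let $x\in A_\sigma$ and $v\in\cS$ be $\cF_\sigma$-measurable. Given $\cF_\sigma$, the probability that all sites within distance $C_1L$ of $x+v$ are fresh throughout $[\sigma,\sigma+(1+\eta)L]$, and yet $x+v\notin A_{\sigma+(1+\eta)L}$, is at most $e^{-L^{1/4}}$.
\end{lemma}
\begin{proof}
Take $x+v$ as the target, assume it is vacant at time $\sigma$, and let $G_t=-V(t,\hat H_t)$ for the restarted history. By~\eqref{e:restart} and Lemma~\ref{l:onescale} we have $G_\sigma\leq\sigma+L+L^{2/3}$, while $G_t\geq t$ as long as the target is vacant. By~\eqref{e:duhamel} the drift of $G$ is $\sum_z(\hat\lambda-\lambda)g$, which is at most 2 by Lemma~\ref{l:influence}.

After time $\sigma+\tau$ we have $\hat\lambda=\tl$. A fresh site has $\tl-\lambda\leq2\zeta\tl$, so the fresh sites contribute at most $4\zeta$ to the drift. The target is within distance $C_0L$ of the aggregate, so by Lemma~\ref{l:influence} the sites further than $C_1L$ from it contribute at most $e^{-L}$, if $C_1$ is large. On the event in question the total drift is therefore at most $2\tau+2L(4\zeta+e^{-L})\leq2\tau+1$. The martingale part of $G$ must then rise by at least
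\[
\eta L-L^{2/3}-2\tau-1\geq L^{2/3}
\]
within time $2L$. Since $\lambda\leq\hat\lambda$, the lemma follows from~\eqref{e:freedman}.
\end{proof}

Now let $\sigma<t_*$ be a 0-permissive stopping time. Choose $x\in A_\sigma$ with $\varphi(x)=\rho_\sigma$, and set $h(z)=\rho_\sigma-\varphi(z)$, which is 2-Lipschitz. We will show that the sites ahead of $x$ stay fresh in the space-time region
\[
\cR=\big\{(z,t):\ t\geq\sigma,\quad h(z)\geq\kappa(t-\sigma-\tau/4),\quad|z-x|+t-\sigma\leq L^3\big\}.
\]

By Lemma~\ref{l:rates} we may construct the aggregate by adding each site when its integrated rate reaches an independent standard exponential threshold. Let $E_z$ be what remains of the threshold of $z$ at time $\sigma$, with $E_z=0$ on $A_\sigma$. Given $\cF_\sigma$, the $E_z$ at vacant sites are independent standard exponentials.

For each pair of sites $b,z$ fix a shortest lattice path $b=w_0,w_1,\dots,w_k=z$ which stays within distance $d$ of the segment joining them. Let $\cG$ be the event that for all such paths with endpoints within distance $L^3$ of $x$,
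\[
E_{w_1}+\dots+E_{w_i}\leq2i+\tau/16\qquad\text{for all }i\leq k.
\]
By Chernoff's bound, $\P[\cG^c\mid\cF_\sigma]\leq3(3L^3)^{2d}e^{-\tau/32}\leq\eta$. A vacant fresh site with an occupied neighbour has rate at least $\frac12$. So by induction along the path, on $\cG$ we have the following property.
\begin{enumerate}
\item[$(*)$] If $b\in A_s$ with $s\geq\sigma$, and each $w_i$ is fresh throughout $[s,s+4i+\tau/8]$, then $z\in A_{s+4k+\tau/8}$.
\end{enumerate}

\begin{lemma}\label{l:fresh}
On $\cG$, the site $z$ is fresh at time $t$ for every $(z,t)\in\cR$.
\end{lemma}
\begin{proof}
We claim that if $(z,t)\in\cR$ and $z\notin A_t$, then
\begin{equation}\label{e:far}
|z-b|>\kappa r/8\qquad\text{for all }r\geq\tau\text{ and }b\in A_{t-r}.
\end{equation}
Property~\eqref{e:far} implies that $z$ is fresh at time $t$. Indeed, if $P_r$ counts the jumps of $W$, then $\exp(P_r-2d\eps(e-1)r)$ is a martingale, and $2d\eps(e-1)\leq\kappa/16$ for large $K$. Hence
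\[
\tu(z,t)-u(z,t)\leq\P[P_r\geq\kappa r/8\text{ for some }r\geq\tau]\leq\zeta.
\]

Suppose the claim fails, and take a counterexample $(z,t)$ with $t$ within $\tau/4$ of the infimum of the times of all counterexamples. Then all points of $\cR$ up to time $t-\tau/2$ are fresh. Let $r\geq\tau$ and $b\in A_{t-r}$ satisfy $k=|z-b|\leq\kappa r/8$.

If $t-r<\sigma$ then, as $\sigma$ is 0-permissive, $h(b)\leq-\kappa(\sigma-t+r-\tau/4)$. So
\[
h(z)-h(b)\geq\kappa(r-\tau/2)\geq\kappa r/2>2k,
\]
which is impossible.

If $t-r\geq\sigma$, then every site $w$ on the path from $b$ to $z$ has $h(w)\geq h(z)-\kappa r/4$ and $|w-x|\leq|z-x|+r/2$. So $(w,s)\in\cR$ for all $s\in[t-r,t-r/2]$, and these points are fresh. Since $4k+\tau/8\leq r/2$, property $(*)$ gives $z\in A_{t-r/2}$, which is again impossible.
\end{proof}

\begin{lemma}\label{l:advance}
Let $\Delta=(1+2\eta)L^2$. For every 0-permissive stopping time $\sigma<t_*$,
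\[
\P\big[\rho_{\sigma+\Delta}\leq\rho_\sigma-(1-2\eta)L^2\ \big|\ \cF_\sigma\big]\geq1-2\eta.
\]
\end{lemma}
\begin{proof}
Let $\nu=-\nabla\varphi(x)$. Its maximum over the unit ball of $\|\cdot\|$ is 1, and this ball is contained in $B$. So by Lemma~\ref{l:onescale} there is $v\in\cS$ with $\ip\nu v\geq(1-\eta)L$ and $|v|\leq C_0L$. For large $n$, the functions $h(z)$ and $\ip\nu{z-x}$ differ by at most 1 when $|z-x|\leq L^3$. Let $k_0=\lceil8C_1\rceil$, and for $k_0\leq k\leq L$ set
\[
x_k=x+kv,\qquad t_k=\sigma+5k_0C_0L+(k-k_0)(1+\eta)L.
\]

The $i$-th site $w_i$ on the path from $x$ to $x_{k_0}$ has
\[
h(w_i)\geq i/2C_0-C\geq4\kappa i-\kappa\tau/8
\]
for large $K$. So $(w_i,s)\in\cR$ for $\sigma\leq s\leq\sigma+4i+\tau/8$. By Lemma~\ref{l:fresh} and $(*)$, on $\cG$ we have $x_{k_0}\in A_{t_{k_0}}$.

Now let $k_0\leq k<L$, and suppose that $|z-x_{k+1}|\leq C_1L$ and $t\in[t_k,t_{k+1}]$. Then
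\[
h(z)\geq kL/2-2C_1L\geq kL/4\geq\kappa(5C_0+2)kL\geq\kappa(t-\sigma),
\]
and $|z-x|+t-\sigma\leq CL^2\leq L^3$. So $(z,t)\in\cR$. By Lemmas~\ref{l:step} and~\ref{l:fresh},
\[
\P\big[\cG,\ x_k\in A_{t_k},\ x_{k+1}\notin A_{t_{k+1}}\ \big|\ \cF_\sigma\big]\leq e^{-L^{1/4}}.
\]
Hence $x_L\in A_{t_L}$ with conditional probability at least $1-\eta-Le^{-L^{1/4}}\geq1-2\eta$. Finally $t_L\leq\sigma+\Delta$ and $h(x_L)\geq(1-2\eta)L^2$.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Part (1) and the comparison with Richardson's model follow from Lemmas~\ref{l:upper} and~\ref{l:rich} on returning to the original clock.

For part (2), let $\sigma_1=0$, which is 0-permissive, and let $\sigma_{i+1}$ be the first 0-permissive time at or after $\sigma_i+\Delta$. Say that attempt $i$ fails if $\sigma_i<t_*$ and the event in Lemma~\ref{l:advance} does not occur for $\sigma_i$. Let $m=\lceil(1+6\eta)n/L^2\rceil$. The number of failures among the first $m$ attempts is dominated by a binomial with parameters $m$ and $2\eta$. So it is at most $3\eta m$, except with probability exponentially small in $n$.

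On this event, if $\sigma_m<t_*$ then by time $\sigma_m+\Delta$ the process $\rho$ has decreased by at least
\[
(1-3\eta)(1-2\eta)mL^2\geq n=\rho_0,
\]
and so $t_*\leq\sigma_m+\Delta$. Thus, whether or not $\sigma_m<t_*$, the interval $[0,t_*)$ is covered by $\cB_0$ and the intervals $[\sigma_i,\sigma_i+\Delta)$ with $i\leq m$. By Lemma~\ref{l:perm}, with probability at least $1-2n^{-d-2}$,
\[
t_*\leq m\Delta+\eta n\leq(1+10\eta)n\leq(1+12\eta)\mu(y).
\]
In particular $t_*<3n$, so $\rho_{t_*}\leq n^{3/4}$.

The error probabilities are summable over $y\in\Z^d$. So almost surely all but finitely many $y$ are within distance $C_0\|y\|^{3/4}$ of $A_{(1+12\eta)\mu(y)}$. It follows that for all large $t$, every point of $(1-13\eta)tB$ is within distance $Ct^{3/4}$ of $A_t$. Since $13\eta\leq e^{-cK}$ for a suitable $c>0$, returning to the original clock completes the proof.
\end{proof}

Corollary~\ref{c:diam} follows at once from parts (1) and (2).

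\section{Open Problems}

The most immediate problem is to remove the error term in Theorem~\ref{t:main}. It comes from sites which stay vacant next to the aggregate for long enough that the cloud around them is seriously depleted. At any fixed $K$ we expect these to occur with positive density. The true shape should then be slightly smaller than $B_K$, and Theorem~\ref{t:mono} should fail without the truncation. A proof of convergence would have to control the negative influence which passes through these rare regions.

At low density such regions are typical and our comparison gives only an upper bound. There the central question is still Eldan's conjecture that for $d\geq2$ the aggregate grows linearly for every $K>0$. It would also be interesting to have a version of Theorem~\ref{t:main} for the exclusion model of~\cite{SS}, where the cloud is no longer conditionally Poisson.

\end{document}
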